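\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\val}{\stackrel{\ell}{\models}}
\newcommand{\rec}{\mathit{rec}}
\newcommand{\atom}{\mathit{atom}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title{Finite Automata Based on Quantum Logic:\\ A Short Proof of Ying's Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In automata theory based on quantum logic, truth values are drawn from an orthomodular lattice and need not obey the distributive law. M. S. Ying determined what then remains of the Kleene theorem, the power set construction and the removal of $\varepsilon$-moves. In each case one implication always holds, the converse holds under the commutator of the automaton, and the two are always equivalent only if the lattice is Boolean. We give a short, self-contained proof of these three theorems at full strength. The positive parts follow from one elementary lemma on lattice polynomials, which reduces them to ordinary two-valued automata. The negative parts follow from two-state examples. No theory of commuting elements is needed, and the orthomodular law is applied only once.
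\end{abstract}

\noindent\textbf{Keywords:} quantum logic, finite automata, Kleene theorem, commutator

\head{Contents}

1. Introduction

2. Quantum logic

3. Orthomodular lattice-valued automata

4. The power set construction

5. The removal of $\varepsilon$-moves

6. The Kleene theorem

7. Conclusion

\section{Introduction}

The logic that G. Birkhoff and J. von Neumann [BN36] associated with quantum mechanics lacks the distributive law. Any theory rebuilt on it must therefore find out which of its classical arguments used that law, and what survives without it. G. Takeuti [T81] began this work for set theory, and M. S. Ying [Yi00, Yi04, Yi07] carried it out for automata.

The central result of [Yi04] has the following form. Let $x$ be the truth value with which an automaton accepts a word. Let $y$ be the value given to the same word by a Kleene representation of the automaton, by its power set construction, or by its $\varepsilon$-reduction. Then $x\leq y$ always holds. The equivalence of $x$ and $y$ is true at least to the degree $\gamma$, the commutator of the automaton. Finally, $x=y$ for all automata and words if and only if the lattice is Boolean. These are Theorems 7.1, 4.1 and 5.1 of [Yi04]; our numbering and comparisons refer to its arXiv version.

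The proofs in [Yi04] rest on Takeuti's strong commutator. They use its agreement with $\gamma$ on finite sets, a distributive law conditional on it, and its behaviour on generated subalgebras. Each classical induction is then repeated in the lattice, with the commutator inserted wherever a meet must be distributed over a join.

Later work went in several directions. D. W. Qiu [Qi07] continued the study of the role of distributivity. Y. M. Li [Li07] obtained exact determinization and an exact Kleene theorem by changing the constructions, and M. Droste and H. Vogler [DV10] proved a Kleene theorem over all bounded lattices. Those results do not make the comparison above, which concerns the classical constructions. M. Droste, T. St\"uber and H. Vogler [DSV10] compared two semantics for weighted automata which, over a lattice, are our $x$ and the $y$ of the power set construction. The agreement of these semantics is governed by distributivity, as in part (3) of Theorem 4.1 below.

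Closest to the present paper in spirit is M. Ozawa's transfer principle [Oz07, Oz17], by which bounded theorems of set theory hold in quantum logic to at least the degree of a commutator. Behind it lies the fact that the commutator splits off a Boolean factor (see [Oz17, Section 2]). The commutator bound could be derived from that fact too, but only after developing the theory of commuting elements.

We avoid that theory altogether. The commutator is by definition a join of minterms, so it can be bounded one minterm at a time. A minterm turns the automaton into an ordinary one, which either accepts the word or rejects it. In the first case the minterm lies below $x$, and in the second it lies below $y^{\bot}$. Hence $\gamma\leq x\vee y^{\bot}$, which is the required bound. The same device, applied to the value of a single path, gives $x\leq y$.

The ingredients are old. That a minterm decides every formula is the idea of L. Kalm\'ar's completeness proof for propositional logic [Ka35]. Cutting an automaton at a level is standard for fuzzy automata (see, for example, [LP05]). Part (1) of Lemma 2.1 is lattice-theoretic folklore. The two-valued arguments, which we include, are the textbook ones going back to [RS59] and [MY60]. Our contribution is the observation that these suffice for Ying's theorems.

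Section 2 proves the lemma on polynomials, and Section 3 restates it for automata. Sections 4, 5 and 6 treat the three constructions and can be read independently of one another.

\section{Quantum Logic}

\subsection{Orthomodular Lattices}

Throughout, $\ell=\langle L,\leq,\wedge,\vee,\bot,0,1\rangle$ is an orthomodular lattice. Thus $L$ is a bounded lattice, $\bot$ is an order-reversing involution with $a\wedge a^{\bot}=0$ and $a\vee a^{\bot}=1$, and
\begin{equation}
x\leq y\quad\text{implies}\quad y\wedge(x\vee y^{\bot})=x. \tag{OM}
\end{equation}
The De Morgan laws hold in $\ell$. It is a Boolean algebra precisely when $a\wedge(b\vee c)=(a\wedge b)\vee(a\wedge c)$ for all $a,b,c\in L$.

A \emph{minterm} of a finite set $A\subseteq L$ is a meet formed by choosing one of $a$ and $a^{\bot}$ for each $a\in A$. The \emph{commutator} $\gamma(A)$ is the join of all minterms of $A$ [Ma70, BK73]. In a Boolean algebra, $\gamma(A)=\bigwedge_{a\in A}(a\vee a^{\bot})=1$.

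We write $\lceil\varphi\rceil\in L$ for the truth value of a proposition $\varphi$, and $\val\varphi$ when $\lceil\varphi\rceil=1$. Implication is interpreted by any operation $\rightarrow$ satisfying the Birkhoff--von Neumann requirement that $a\rightarrow b=1$ if and only if $a\leq b$. We put $a\leftrightarrow b=(a\rightarrow b)\wedge(b\rightarrow a)$. So $\val\varphi\rightarrow\psi$ means $\lceil\varphi\rceil\leq\lceil\psi\rceil$, and $\val\varphi\leftrightarrow\psi$ means $\lceil\varphi\rceil=\lceil\psi\rceil$. One such operation is the Sasaki hook $a\rightarrow_3 b=a^{\bot}\vee(a\wedge b)$. Its definition gives at once
\begin{equation}
x\leftrightarrow_3 y=x\vee y^{\bot}\quad\text{whenever } x\leq y. \tag{S}
\end{equation}

\subsection{Lattice Polynomials}

A \emph{polynomial} is an expression built from variables and the constants $0,1$ by finite meets and joins. The following lemma contains all the lattice theory we need.

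\head{Lemma 2.1.} Let $f$ and $g$ be polynomials in $n$ variables that agree on $\{0,1\}^n$, and suppose that $f$ is a join of meets of variables. For $\mathbf a=(a_1,\dots,a_n)\in L^n$, put $x=f(\mathbf a)$, $y=g(\mathbf a)$ and $\gamma=\gamma(\{a_1,\dots,a_n\})$. Then

(1) $x\leq y$;

(2) $\gamma\leq x\vee y^{\bot}$ and $\gamma\wedge y\leq x$.

\head{Proof.} For $m\in L$, let $\mathbf e_m\in\{0,1\}^n$ have $i$th coordinate $1$ exactly when $m\leq a_i$. Every polynomial $h$ satisfies
\begin{align}
h(\mathbf e_m)=1\ &\Longrightarrow\ m\leq h(\mathbf a) &&\text{for every } m\in L, \tag{A}\\
h(\mathbf e_m)=0\ &\Longrightarrow\ m\leq h(\mathbf a)^{\bot} &&\text{for every minterm } m. \tag{B}
\end{align}
Both are clear for constants. For a variable, (A) is the definition of $\mathbf e_m$, and (B) holds because a minterm that is not below $a_i$ is below $a_i^{\bot}$. Property (A) passes to meets and joins, since a meet is $1$ only if both its terms are, and a join is $1$ only if one of its terms is. Property (B) passes to joins and meets in the dual way, by the De Morgan laws.

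(1) Let $m$ be the value at $\mathbf a$ of one of the meets making up $f$. That meet equals $1$ at $\mathbf e_m$, so $g(\mathbf e_m)=f(\mathbf e_m)=1$, and $m\leq y$ by (A). Joining over these $m$ gives $x\leq y$.

(2) Let $m$ be a minterm. If the common value of $f$ and $g$ at $\mathbf e_m$ is $1$, then $m\leq x$ by (A). If it is $0$, then $m\leq y^{\bot}$ by (B). Joining over all minterms gives $\gamma\leq x\vee y^{\bot}$. By (1) and (OM), $\gamma\wedge y\leq y\wedge(x\vee y^{\bot})=x$. $\heartsuit$

\section{Orthomodular Lattice-Valued Automata}

Fix a finite nonempty alphabet $\Sigma$. An \emph{$\ell$-valued automaton} is a quadruple $\Re=\langle Q,I,T,\delta\rangle$, where $Q$ is a finite set, $I,T:Q\to L$ and $\delta:Q\times\Sigma\times Q\to L$. In an automaton \emph{with $\varepsilon$-moves}, the middle argument of $\delta$ may also be $\varepsilon$. For $s\in\Sigma^*$,
\[
\lceil \rec_\Re(s)\rceil=\bigvee\Big(I(q_0)\wedge\bigwedge_{i=1}^{k}\delta(q_{i-1},\sigma_i,q_i)\wedge T(q_k)\Big).
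\]
The join is over all paths $q_0\sigma_1q_1\dots\sigma_kq_k$ $(k\geq0)$ whose labels spell $s$ once any $\varepsilon$'s are deleted.

We call $I(q)$, $T(q)$ and $\delta(p,\sigma,q)$ the \emph{entries} of $\Re$. They are the truth values of the atomic propositions about $\Re$, and $\gamma(\atom(\Re))$ is the proposition whose truth value is their commutator. If all entries are $0$ or $1$, we call $\Re$ \emph{two-valued}. It is then an ordinary nondeterministic automaton, and $\lceil\rec_\Re(s)\rceil=1$ exactly when it accepts $s$.

Now fix $Q$ and $s$, and regard the entries as variables. Up to order and repetition, finitely many variables have only finitely many meets, and these have only finitely many joins. So $\lceil\rec_\Re(s)\rceil$ is a finite join of meets of variables, even in the presence of $\varepsilon$-moves.

\head{Proposition 3.1.} Let $\psi$ be a proposition about $\Re$ whose truth value is a fixed polynomial in the entries. Suppose that, for two-valued $\Re$, this polynomial equals $1$ exactly when $\Re$ accepts $s$. Then for every $\ell$-valued $\Re$ with state set $Q$:

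(1) $\val\rec_\Re(s)\rightarrow\psi$.

(2) $\val\gamma(\atom(\Re))\wedge\psi\rightarrow\rec_\Re(s)$, and for the Sasaki hook,
\[\val\gamma(\atom(\Re))\rightarrow(\rec_\Re(s)\leftrightarrow\psi).\]

(3) If $\ell$ is a Boolean algebra, then $\val\rec_\Re(s)\leftrightarrow\psi$.

\head{Proof.} Apply Lemma 2.1 with $x=\lceil\rec_\Re(s)\rceil$ and $y=\lceil\psi\rceil$. Together with (S), it gives (1) and (2). In a Boolean algebra $\gamma=1$, so $x=y$. $\heartsuit$

\medskip
One small automaton will detect the failure of distributivity in both Section 4 and Section 6.

\head{Example 3.1.} Fix $\sigma\in\Sigma$. For $a,b,c\in L$, let $\Re_{abc}$ have two states $u,v$ and the entries
\[
I(u)=1,\quad \delta(u,\sigma,u)=b,\quad \delta(u,\sigma,v)=1,\quad \delta(v,\sigma,v)=c,\quad T(v)=a,
\]
all others being $0$. Only the state sequences $u,u,v$ and $u,v,v$ contribute to the word $\sigma\sigma$, so
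\[
\lceil\rec_{\Re_{abc}}(\sigma\sigma)\rceil=(a\wedge b)\vee(a\wedge c).
\]

\section{The Power Set Construction}

Let $\Re$ have no $\varepsilon$-moves. Its \emph{power set construction} $\ell^{\Re}$ is the deterministic automaton with state set $L^Q$ that, on input $s=\sigma_1\dots\sigma_k$, runs through the states
\[
X_0=I,\qquad X_i(q)=\bigvee_{p\in Q}\big(X_{i-1}(p)\wedge\delta(p,\sigma_i,q)\big)
\]
and accepts with the value
\[
\lceil\rec_{\ell^\Re}(s)\rceil=\bigvee_{q\in Q}\big(X_k(q)\wedge T(q)\big).
\]
In [Yi04], $\ell$ is assumed finite at this point so that $L^Q$ is finite. The theorem does not need that assumption.

\head{Theorem 4.1} ([Yi04], Theorem 4.1). For every $\ell$-valued automaton $\Re$ and every $s\in\Sigma^*$:

(1) $\val\rec_\Re(s)\rightarrow\rec_{\ell^\Re}(s)$.

(2) $\val\gamma(\atom(\Re))\wedge\rec_{\ell^\Re}(s)\rightarrow\rec_\Re(s)$, and for the Sasaki hook,
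\[\val\gamma(\atom(\Re))\rightarrow(\rec_\Re(s)\leftrightarrow\rec_{\ell^\Re}(s)).\]

\noindent Moreover:

(3) $\ell$ is a Boolean algebra if and only if $\val\rec_\Re(s)\leftrightarrow\rec_{\ell^\Re}(s)$ for all $\Re$ and $s$.

\head{Proof.} The displayed formulas make $\lceil\rec_{\ell^\Re}(s)\rceil$ a polynomial in the entries. For two-valued $\Re$, induction on $i$ shows that $X_i$ is the set of states reachable from an initial state by reading $\sigma_1\dots\sigma_i$. So the polynomial equals $1$ exactly when $\Re$ accepts $s$. Proposition 3.1 gives (1), (2) and the ``only if'' part of (3).

For the converse, run the construction on $\Re_{abc}$ and $\sigma\sigma$. We get $X_1(u)=b$, $X_1(v)=1$ and $X_2(v)=b\vee c$, so the value is $a\wedge(b\vee c)$. By Example 3.1, the assumed equivalence yields the distributive law. $\heartsuit$

\medskip
The commutator bound is attained, as the next example shows. It is not used elsewhere.

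\head{Example 4.1.} Let $A=\{a_1,\dots,a_n\}\subseteq L$. Take states $q_0,\dots,q_n$ and $p_i^{+},p_i^{-}$ $(1\leq i\leq n)$, with nonzero entries among
\begin{gather*}
I(q_0)=T(q_n)=\delta(p_i^{\pm},\sigma,q_i)=1,\\
\delta(q_{i-1},\sigma,p_i^{+})=a_i,\qquad \delta(q_{i-1},\sigma,p_i^{-})=a_i^{\bot}.
\end{gather*}
The commutator of this automaton is $\gamma(A)$. The paths from $q_0$ to $q_n$ along these transitions have the minterms of $A$ as their values, so $\lceil\rec_\Re(\sigma^{2n})\rceil=\gamma(A)$. On the other hand, $X_{2i}(q_i)=a_i\vee a_i^{\bot}=1$ by induction, so $\lceil\rec_{\ell^\Re}(\sigma^{2n})\rceil=1$. By (S), the equivalence in Theorem 4.1(2) has truth value exactly $\gamma(A)$.

\section{The Removal of $\varepsilon$-Moves}

Let $\Re$ have $\varepsilon$-moves. For a sequence $w$ of labels from $\Sigma\cup\{\varepsilon\}$, let $\delta(p,w,q)$ be the join, over all paths from $p$ to $q$ with label sequence $w$, of the meet of the transition entries along the path. The \emph{$\varepsilon$-reduction} of $\Re$ is $\Re^{-\varepsilon}=\langle Q,I,T',\delta'\rangle$, where
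\[
T'(p)=\bigvee_{q\in Q,\ i\geq0}\big(\delta(p,\varepsilon^i,q)\wedge T(q)\big),\qquad
\delta'(p,\sigma,q)=\bigvee_{i,j\geq0}\delta(p,\varepsilon^i\sigma\varepsilon^j,q).
\]

\head{Theorem 5.1} ([Yi04], Theorem 5.1). For every $\ell$-valued automaton $\Re$ with $\varepsilon$-moves and every $s\in\Sigma^*$:

(1) $\val\rec_\Re(s)\rightarrow\rec_{\Re^{-\varepsilon}}(s)$.

(2) $\val\gamma(\atom(\Re))\wedge\rec_{\Re^{-\varepsilon}}(s)\rightarrow\rec_\Re(s)$, and for the Sasaki hook,
\[\val\gamma(\atom(\Re))\rightarrow(\rec_\Re(s)\leftrightarrow\rec_{\Re^{-\varepsilon}}(s)).\]

\noindent Moreover:

(3) $\ell$ is a Boolean algebra if and only if $\val\rec_\Re(s)\leftrightarrow\rec_{\Re^{-\varepsilon}}(s)$ for all $\Re$ and $s$.

\head{Proof.} Each $\delta(p,w,q)$ is one of the finitely many joins of meets of entries. So $T'$, $\delta'$ and $\lceil\rec_{\Re^{-\varepsilon}}(s)\rceil$ are polynomials in the entries of $\Re$. Let $\Re$ be two-valued. Cutting an accepting path of $\Re$ after each letter of $\Sigma$ gives transitions of $\Re^{-\varepsilon}$, followed by a run of $\varepsilon$-moves that witnesses $T'$. Conversely, an accepting path of $\Re^{-\varepsilon}$ expands into one of $\Re$. So both accept the same words, and Proposition 3.1 gives (1), (2) and the ``only if'' part of (3).

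For the converse, take two states with $I(u)=a$, $T(u)=b$, $\delta(u,\varepsilon,v)=c$, $T(v)=1$ and all other entries $0$. Then $T'(u)=b\vee c$. The empty word has the value $(a\wedge b)\vee(a\wedge c)$ in $\Re$ and the value $a\wedge(b\vee c)$ in $\Re^{-\varepsilon}$. $\heartsuit$

\section{The Kleene Theorem}

An \emph{$\ell$-valued regular expression} $\alpha$ denotes a map $\LL(\alpha):\Sigma^*\to L$, and the proposition $s\in\LL(\alpha)$ has truth value $\LL(\alpha)(s)$. The expressions $\emptyset$, $\varepsilon$ and $\sigma\in\Sigma$ denote the characteristic functions of $\emptyset$, $\{\varepsilon\}$ and $\{\sigma\}$. The others are formed by the following operations, where $\lambda\in L$:
\begin{align*}
\LL(\lambda\alpha)(s)&=\lambda\wedge\LL(\alpha)(s),\\
\LL(\alpha+\beta)(s)&=\LL(\alpha)(s)\vee\LL(\beta)(s),\\
\LL(\alpha\cdot\beta)(s)&=\bigvee_{s=s_1s_2}\big(\LL(\alpha)(s_1)\wedge\LL(\beta)(s_2)\big),\\
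\LL(\alpha^*)(s)&=\bigvee_{n\geq0,\ s=s_1\dots s_n}\ \bigwedge_{i=1}^n\LL(\alpha)(s_i).
\end{align*}
The last join is in effect finite, because each meet depends only on the set $\{s_1,\dots,s_n\}$ of factors of $s$.

Let $\Re$ have no $\varepsilon$-moves. For $u,v\in Q$, let $\alpha^{\emptyset}_{uv}$ be $\sum_{\sigma\in\Sigma}\delta(u,\sigma,v)\sigma$, with the extra summand $\varepsilon$ if $u=v$. For nonempty $X\subseteq Q$, choose $q\in X$, write $Y=X-\{q\}$, and put
\[
\alpha^X_{uv}=\alpha^Y_{uv}+\alpha^Y_{uq}\cdot(\alpha^Y_{qq})^*\cdot\alpha^Y_{qv}.
\]
The expression
\[
k(\Re)=\sum_{u,v\in Q}(I(u)\wedge T(v))\,\alpha^Q_{uv}
\]
is a \emph{Kleene representation} of $\Re$. It depends on the choices of $q$ and on the bracketing of the products. The proof below works for any such choices.

\head{Theorem 6.1} ([Yi04], Theorem 7.1). For every $\ell$-valued automaton $\Re$, every Kleene representation $k(\Re)$ and every $s\in\Sigma^*$:

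(1) $\val\rec_\Re(s)\rightarrow s\in\LL(k(\Re))$.

(2) $\val\gamma(\atom(\Re))\wedge s\in\LL(k(\Re))\rightarrow\rec_\Re(s)$, and for the Sasaki hook,
\[\val\gamma(\atom(\Re))\rightarrow(\rec_\Re(s)\leftrightarrow s\in\LL(k(\Re))).\]

\noindent Moreover:

(3) $\ell$ is a Boolean algebra if and only if $\val\rec_\Re(s)\leftrightarrow s\in\LL(k(\Re))$ for all $\Re$, $k(\Re)$ and $s$.

\head{Proof.} Fix the choices made in forming $k(\Re)$. Its scalars are entries or meets of entries, and the four operations use only finite meets and joins. So $\LL(k(\Re))(s)$ is a polynomial in the entries.

Let $\Re$ be two-valued. Then $\LL(\alpha^X_{uv})$ is the set of labels of the paths from $u$ to $v$ in $\Re$ whose interior states lie in $X$. For $X=\emptyset$ these are the paths of length at most one. For $X=Y\cup\{q\}$, such a path either has its interior in $Y$, or splits at its interior visits to $q$ into a path from $u$ to $q$, some loops at $q$ and a path from $q$ to $v$, each with interior in $Y$. Conversely, any such pieces join into a path with interior in $X$. This is exactly the recursion for $\alpha^X_{uv}$. Taking $X=Q$ shows that $k(\Re)$ denotes the language accepted by $\Re$. Proposition 3.1 gives (1), (2) and the ``only if'' part of (3).

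For the converse, consider $\Re_{abc}$. All summands of $k(\Re_{abc})$ but one have the scalar $0$, so its value at $\sigma\sigma$ is $a\wedge z$, where $z=\LL(\alpha^Q_{uv})(\sigma\sigma)$ does not depend on $a$. Part (1) with $a=1$ gives $z\geq b\vee c$. The assumed equivalence and Example 3.1 now give, for every $a$,
\[
(a\wedge b)\vee(a\wedge c)=a\wedge z\geq a\wedge(b\vee c).
\]
The reverse inequality holds in any lattice, so $\ell$ is distributive. $\heartsuit$

\medskip
The last step needs a word of length at least two. Induction on $|X|$ shows that $\LL(\alpha^X_{uv})(\varepsilon)$ is $1$ for $u=v$ and $0$ otherwise, and that $\LL(\alpha^X_{uv})(\sigma)=\delta(u,\sigma,v)$. Hence $\Re$ and $k(\Re)$ always agree on single letters. The example given for this step in the arXiv version of [Yi04] tests a single letter, and its computation of $\alpha^{\{u,v\}}_{uv}$ begins with $\alpha^{\{v\}}_{uu}$ where the recursion has $\alpha^{\{v\}}_{uv}$. Example 3.1 repairs that step.

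\section{Conclusion}

Ying's theorems on the Kleene representation, the power set construction and $\varepsilon$-moves have a single explanation. Acceptance is a polynomial in disjunctive normal form, and each construction produces another polynomial for the same Boolean function. In any lattice the normal form is the smaller of the two, and no minterm can tell them apart. Thus the classical induction need only be carried out for ordinary automata. Orthomodularity serves only to pass from $\gamma\leq x\vee y^{\bot}$ to $\gamma\wedge y\leq x$. We have not treated the closure properties or the pumping lemma of [Yi04], but Proposition 3.1 applies to any construction that is polynomial in the entries and correct for two-valued automata.

\section*{References}
\begingroup
\small\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

[BN36] G. Birkhoff and J. von Neumann, The logic of quantum mechanics, \textit{Annals of Mathematics} \textbf{37}(1936)823--843.

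[BK73] G. Bruns and G. Kalmbach, Some remarks on free orthomodular lattices, in: \textit{Proc. University of Houston Lattice Theory Conference}, 1973.

[DSV10] M. Droste, T. St\"uber and H. Vogler, Weighted finite automata over strong bimonoids, \textit{Information Sciences} \textbf{180}(2010)156--166.

[DV10] M. Droste and H. Vogler, Kleene and B\"uchi theorems for weighted automata and multi-valued logics over arbitrary bounded lattices, in: \textit{Developments in Language Theory}, Springer, 2010.

[Ka35] L. Kalm\'ar, \"Uber die Axiomatisierbarkeit des Aussagenkalk\"uls, \textit{Acta Sci. Math. (Szeged)} \textbf{7}(1935)222--243.

[Li07] Y. M. Li, Finite automata based on quantum logic and their determinization, arXiv:0712.4341, 2007.

[LP05] Y. M. Li and W. Pedrycz, Fuzzy finite automata and fuzzy regular expressions with membership values in lattice-ordered monoids, \textit{Fuzzy Sets and Systems} \textbf{156}(2005)68--92.

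[Ma70] E. L. Marsden, The commutator and solvability in a generalized orthomodular lattice, \textit{Pacific Journal of Mathematics} \textbf{33}(1970)357--361.

[MY60] R. McNaughton and H. Yamada, Regular expressions and state graphs for automata, \textit{IRE Transactions on Electronic Computers} \textbf{9}(1960)39--47.

[Oz07] M. Ozawa, Transfer principle in quantum set theory, \textit{Journal of Symbolic Logic} \textbf{72}(2007)625--648; arXiv:math/0604349.

[Oz17] M. Ozawa, Orthomodular-valued models for quantum set theory, \textit{Review of Symbolic Logic} \textbf{10}(2017)782--807; arXiv:0908.0367.

[Qi07] D. W. Qiu, Notes on automata theory based on quantum logic, \textit{Science in China Series F} \textbf{50}(2007)154--169.

[RS59] M. O. Rabin and D. Scott, Finite automata and their decision problems, \textit{IBM Journal of Research and Development} \textbf{3}(1959)114--125.

[T81] G. Takeuti, Quantum set theory, in: E. Beltrametti and B. C. van Fraassen (eds.), \textit{Current Issues in Quantum Logic}, Plenum, New York, 1981, pp. 303--322.

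[Yi00] M. S. Ying, Automata theory based on quantum logic (I), (II), \textit{International Journal of Theoretical Physics} \textbf{39}(2000)985--995; 2545--2557.

[Yi04] M. S. Ying, A theory of computation based on quantum logic (I), arXiv:cs/0403041, 2004; journal version in \textit{Theoretical Computer Science} \textbf{344}(2005)134--207.

[Yi07] M. S. Ying, Quantum logic and automata theory, in: \textit{Handbook of Quantum Logic and Quantum Structures}, Elsevier, 2007, pp. 619--754.

\endgroup
\end{document}
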